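# Half-BPS boundary conditions with boundary matter in three-dimensional $\mathcal N=2$ Landau-Ginzburg models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the classical half-BPS boundary conditions of three-dimensional $\mathcal N=2$ Landau-Ginzburg models with arbitrary Kähler target, superpotential and real mass. We allow a general two-derivative boundary action with boundary scalars and fermions, and obtain necessary and sufficient conditions without assuming a superspace form. An A-type boundary condition is a family of Lagrangian branes together with a primitive of the Kähler form that vanishes on each brane. A B-type boundary condition is a holomorphic map together with a section of an orthogonal bundle whose square is the superpotential. It follows that boundary scalars can move an A-brane only by Hamiltonian isotopy. We also derive a sharp lower bound on the number of fermions on a B-type boundary.

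## 1 Introduction

A Lorentz invariant half-BPS boundary of a three-dimensional $\mathcal N=2$ theory preserves either $(1,1)$ or $(0,2)$ supersymmetry. These cases are called A-type and B-type. Okazaki and Yamaguchi [1] described them in Landau-Ginzburg models by submanifolds of the target. Their A-branes are Lagrangian with one real component of $W$ constant, and their B-branes are holomorphic with $W$ constant. They used an ansatz which they could not show to be exhaustive, and they left boundary terms and boundary fields to future work.

Many more boundary conditions have since been constructed. For the B-type, boundary chiral and Fermi multiplets can be added if $E\cdot J=W$ [2–6]. For the A-type, Lagrangian branes were extended to curved spacetimes in [7]. In two dimensions a boundary potential removes the condition on $W$ [8, 9], and in three-dimensional $\mathcal N=4$ theories boundary superpotentials generate holomorphic Lagrangians [10]. The constructions with boundary matter start from supersymmetric couplings and give sufficient conditions. To our knowledge no converse has been proved.

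In this paper we start from a general boundary action and determine when it is half-BPS. The boundary scalars take values in a manifold $M$, and a map $f:M\to X$ gives the boundary value of the bulk field in the target $X$. Their kinetic form $G$ is degenerate in the directions where only bulk fields move. Our results are the following.

- **A-type.** The null directions of $G$ must form a foliation whose leaves are Lagrangian branes. The remaining data are a metric and a closed three-form on the space of leaves, and a one-form $\alpha$ that vanishes on the leaves and satisfies $d\alpha=f^*\omega$. There is no condition on $W$.
- **B-type.** The map $f$ must be holomorphic. The left-moving boundary fermions take values in a holomorphic orthogonal bundle, with a section $\mathcal E$ such that $\langle\mathcal E,\mathcal E\rangle=4(f^*W-c)$. The relation $E\cdot J=W-c$ is a special case.
- **Real masses.** These leave the B-type conditions unchanged and make the A-type condition equivariant.

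We regard the bulk as a two-dimensional model whose target is a space of paths, as in [4, 9, 10]. Our analysis is then modelled on that of two-dimensional sigma models by Hull, Papadopoulos and Townsend [11]. The degenerate kinetic form and the constraints on the bulk fields are the new features, and they produce the Lagrangian foliation. Locally, the B-type data also appear in derived geometry as models for Lagrangians in a critical locus [12].

Section 2 contains the classification and section 3 its applications. Section 4 discusses what lies outside our assumptions. The appendixes give conventions and two technical arguments.

## 2 Landau-Ginzburg model

### 2.1 Bulk theory

Let $X$ be a Kähler manifold of complex dimension $n$, with metric $g$, complex structure $I$ and Kähler form $\omega(a,b)=g(Ia,b)$. We write $W=u+iv$, so that $\nabla v=I\nabla u$. The theory lives on $y=x^2\ge0$, and $\partial_\pm=\partial_0\pm\partial_1$. The fermions $\psi_\pm$ are tangent to $X$ and are rescaled so that no factors of $i$ appear. With $h=u$, the Lagrangian is

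$$
\begin{aligned}
L_{\rm bulk}={}&\tfrac12g(\partial_+\phi,\partial_-\phi)-\tfrac12|\partial_y\phi|^2-\tfrac12|\nabla h|^2-\tfrac12g(\psi_+,\nabla_-\psi_+)-\tfrac12g(\psi_-,\nabla_+\psi_-)\\
&+g(\psi_-,\nabla_y\psi_++\nabla_{\psi_+}\nabla h)-\tfrac14g(\psi_-,R(\psi_+,\psi_+)\psi_-).
\end{aligned}\tag{2.1}
$$

This is the model of [1] up to normalizations. Their $\mathrm{Im}\,W$ corresponds to our $u$.

For any Riemannian target and any $h$ there is a supersymmetry

$$
Q\phi=\psi_+,\qquad \mathcal Q\psi_+=\partial_+\phi,\qquad \mathcal Q\psi_-=\partial_y\phi+\nabla h,\tag{2.2}
$$

where a script letter denotes the covariantized variation. In the Kähler case (2.1) is unchanged by

$$
\psi_\pm\to e^{\theta I}\psi_\pm,\qquad u\to u_\theta=\mathrm{Re}(e^{-2i\theta}W).\tag{2.3}
$$

This turns $Q$ into $Q_\theta=\cos\theta\,Q+\sin\theta\,Q'$, where $Q'\phi=I\psi_+$. The left-moving supercharge that anticommutes with $Q$ is

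$$
\tilde Q\phi=I\psi_-,\qquad \tilde{\mathcal Q}\psi_-=-I\partial_-\phi,\qquad \tilde{\mathcal Q}\psi_+=-I(\partial_y\phi+\nabla u).\tag{2.4}
$$

Up to the phase of $W$ and the exchange of chiralities, the two half-BPS algebras are

$$
\begin{aligned}
&\text{(A)}\quad Q^2=\partial_+,\quad\tilde Q^2=\partial_-,\quad\{Q,\tilde Q\}=0,\\
&\text{(B)}\quad Q^2=Q'^2=\partial_+,\quad\{Q,Q'\}=0.
\end{aligned}\tag{2.5}
$$

### 2.2 Boundary conditions

Put $p=\partial_y\phi|_{y=0}$. The variation of the bulk action has the surface term $g(p,\delta\phi)-g(\psi_-,\delta\psi_+)$, with $\delta\psi_+$ covariantized. Thus $p$ and $\psi_-$ are the momenta conjugate to $\phi$ and $\psi_+$. As in [4], the boundary action does not depend on the momenta, which are constrained by the boundary equations of motion.

Let $M$ be a connected manifold with real vector bundles $S$ and $V$. The boundary fields are a scalar $\chi$ in $M$, a right-moving fermion $\eta$ in $S$ and a left-moving fermion $\lambda$ in $V$. We impose

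$$
\phi|_{y=0}=f(\chi),\qquad \psi_+|_{y=0}=r\eta,\tag{2.6}
$$

for a map $f:M\to X$ and a bundle map $r:S\to f^*TX$. So $\chi$ and $\eta$ comprise both the free boundary values of bulk fields and the fields that live only on the boundary.

Assign order $1$ to a derivative and order $\frac12$ to a fermion. The general Lorentz invariant Lagrangian of order at most two is

$$
\begin{aligned}
L_\partial={}&\tfrac12(G+B)(\partial_+\chi,\partial_-\chi)-U-\tfrac12\kappa(\eta,\partial_-\eta)-\tfrac12C_j(\eta,\eta)\partial_-\chi^j\\
&-\tfrac12\langle\lambda,\nabla_+\lambda\rangle+\langle\lambda,m\eta\rangle-\tfrac14\langle\lambda,T(\eta,\eta)\lambda\rangle .
\end{aligned}\tag{2.7}
$$

All couplings are arbitrary functions of $\chi$. Here $\nabla$ is a metric connection on $V$, and $B$ is a local potential for a closed three-form $H$.

We assume that the symmetric forms $G$ and $\kappa$ are positive semidefinite of constant rank. We also assume that no auxiliary fields remain. This means that $\langle\,,\rangle$ is positive definite, $df$ is injective on $K=\ker G$, and $r$ is injective on $\ker\kappa$. The setting of [1] is the case $V=0$, $L_\partial=0$.

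Let $p^\perp$ and $\psi_-^\perp$ be the components orthogonal to $df(K)$ and $r(\ker\kappa)$ respectively. The boundary equations determine:

- the other components of $p$ and $\psi_-$;
- $\partial_+\lambda$;
- $\partial_+\partial_-\chi$ modulo $K$, and $\partial_-\eta$ modulo $\ker\kappa$.

All remaining variables and derivatives are independent (Appendix B).

We say that a set of supercharges is *preserved* if their action extends to $\chi,\eta,\lambda$ with three properties.

1. They map solutions to solutions and obey the algebra (2.5) there.
2. They preserve the symplectic form, as any Noether symmetry does.
3. They act by Lorentz covariant expressions in the independent variables and raise the order by at most $\frac12$, as they do in the bulk.

### 2.3 One supercharge

We first treat $Q$ alone, for any Riemannian $X$ and any $h$. The connections $\nabla^{(\pm)}$ with torsion $\pm H$ are defined in Appendix A, in a way that allows degenerate $G$. From now on $R$ is the curvature of $V$.

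**Proposition.** *The supercharge $Q$ is preserved if and only if, after a linear redefinition of $\eta$, we have $S=TM$, $r=df$ and*

$$
\begin{aligned}
L_\partial={}&\tfrac12(G+B)(\partial_+\chi,\partial_-\chi)-\tfrac12G(\eta,\nabla^{(+)}_-\eta)-\tfrac12\langle\lambda,\nabla_+\lambda\rangle\\
&-\tfrac14\langle\lambda,R(\eta,\eta)\lambda\rangle+\langle\lambda,\nabla_\eta s\rangle-\tfrac12|s|^2+f^*h
\end{aligned}\tag{2.8}
$$

*up to a constant, for a section $s$ of $V$. Then $Q\chi=\eta$, $Q\eta=\partial_+\chi$ and $\mathcal Q\lambda=s$.*

For sufficiency, consider

$$
\mathcal L=\tfrac12(G+B)(\eta,\partial_-\chi)+\tfrac12\langle\lambda,\mathcal Q\lambda\rangle-\langle\lambda,s\rangle\tag{2.9}
$$

with $\mathcal Q\lambda$ an auxiliary field. Since $Q^2=\partial_+$, the integral of $Q\mathcal L$ is invariant. By (A.2) and (A.3), eliminating $\mathcal Q\lambda$ gives $L_\partial-f^*h$.

The same expression with data $(g,0,TX,\partial_y\phi+\nabla h)$ in place of $(G,B,V,s)$, integrated over $y$, gives the bulk action plus $\int f^*h$. This is the familiar compensating term [13]. The constraints (2.6) are $Q$-invariant, so the total action is invariant.

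The boundary equations of (2.8) for the fermions are

$$
\nabla_+\lambda+\tfrac12R(\eta,\eta)\lambda=\nabla_\eta s,\tag{2.10}
$$

$$
g(\psi_-,df\,w)=\langle\lambda,\nabla_ws\rangle+G(w,\nabla^{(+)}_-\eta)-\tfrac12\langle\lambda,R(w,\eta)\lambda\rangle,\tag{2.11}
$$

for all $w\in TM$. For any Lagrangian (2.7), the bosonic part of the $\chi$ equation is

$$
g(p,df\,w)=G(w,\nabla^{(+)}_-\partial_+\chi)+dU(w).\tag{2.12}
$$

Let us prove necessity in four steps.

*Step 1.* Property 3 gives $Q\chi=e\eta$ and $Q\eta=e'\partial_+\chi+O(\eta\eta)$. The coefficients of $\partial_+\chi$ in $Q^2\chi$ and of $\partial_+\eta$ in $Q^2\eta$ show that $ee'=1$ and $e'e=1$. We may therefore take $\eta=Q\chi\in TM$, and then $Q\eta=\partial_+\chi$. Applying $Q$ to $\phi=f(\chi)$ gives $r=df$.

*Step 2.* Property 2 gives $\kappa=G$, by the lemma of Appendix B.

*Step 3.* The general variation of $\lambda$ is

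$$
Q\lambda=s-A(\eta)\lambda+t\,p^\perp+b(\eta)\psi_-^\perp .
$$

By the bulk equation, $Qp=\partial_y\psi_+=\partial_+\psi_-+\cdots$. Hence $Q^2\lambda$ contains $t\,\partial_+\psi_-^\perp$. This independent variable does not occur in the equation for $\partial_+\lambda$, so $t=0$. The term $b(\partial_+\chi)\psi_-^\perp$ then gives $b=0$.

By (A.2), the relation $Q^2\lambda=\partial_+\lambda$ is now (2.10) for the connection $d+A$. It must agree with the equation $\nabla_+\lambda+\frac12T(\eta,\eta)\lambda=m\eta$ that follows from (2.7). Thus $d+A=\nabla$, $m=\nabla s$ and $T=R$.

*Step 4.* The Lagrangian can now differ from (2.8) only in the potential and by a term $-\frac12\Delta C_j(\eta,\eta)\partial_-\chi^j$. The latter adds $\Delta C_j(w,\eta)\partial_-\chi^j$ to the right side of (2.11). Apply $Q$ to that equation, keep the bosonic part and subtract (2.12). We find

$$
d\big(U+f^*h-\tfrac12|s|^2\big)(w)=\Delta C_j(w,\partial_+\chi)\,\partial_-\chi^j .
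$$

Since $\chi$ and $\partial_\pm\chi$ are independent, both sides vanish. This proves the proposition.

### 2.4 A-type

We will show the following.

**Theorem A.** *The supercharges $Q$ and $\tilde Q$ are preserved if and only if $L_\partial$ is (2.8) and the following hold.*

- *(A1) $K$ is tangent to a foliation with leaves of dimension $n$, and $G$ and $H$ are pulled back from the local leaf spaces.*
- *(A2) $V=TM/K$, with metric $G$ and connection $\nabla^{(-)}$.*
- *(A3) The one-form $\alpha=G(s,\cdot)$ satisfies $d\alpha=f^*\omega$.*

Since $\alpha$ vanishes on $K$, the map $f$ immerses every leaf as a Lagrangian submanifold. The boundary potential is $U=\frac12|\alpha|^2-f^*u$.

**Necessity.** Collect the independent left-movers into $\nu=(\lambda,\psi_-^\perp)$. Property 3 and (2.4) give

$$
\tilde Q\chi=e\nu,\qquad \tilde Q\nu=e'\partial_-\chi+\cdots,
$$

where the dots are at least quadratic in fermions and contain no derivative of $\nu$. As in Step 1, $\tilde Q^2=\partial_-$ implies $e'=e^{-1}$. So we may use $\tilde\eta=\tilde Q\chi\in TM$ as the independent variable in place of $\nu$.

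Then $\tilde Q\tilde\eta=\partial_-\chi$, and $\lambda=\ell\tilde\eta$ for a surjective map $\ell:TM\to V$. Counting the components of $\nu$ gives

$$
\dim M=\operatorname{rank}V+2n-\dim K .
$$

The lemma of Appendix B gives $G(a,b)=\langle\ell a,\ell b\rangle$. Hence $\ker\ell=K$ and $V=TM/K$ isometrically. Substituting in the count gives $\dim K=n$.

Next apply $\tilde Q$ to $\phi=f(\chi)$, which yields

$$
I\psi_-=df\,\tilde\eta .\tag{2.13}
$$

Equation (2.11) becomes

$$
f^*\omega(w,\tilde\eta)=\langle\ell\tilde\eta,\nabla_ws\rangle+G(w,\nabla^{(+)}_-\eta)-\tfrac12\langle\ell\tilde\eta,R(w,\eta)\ell\tilde\eta\rangle .\tag{2.14}
$$

Take $w=k$, a local section of $K$. The term with $\partial_-\eta$ drops out, so (2.14) is an identity in the independent variables $\tilde\eta$, $\eta$ and $\partial_-\chi$. Its part bilinear in $\partial_-\chi$ and $\eta$ reads

$$
0=k^i\big(\Gamma_{i,jl}+\tfrac12H_{ijl}\big)=-\tfrac12(\mathcal L_kG)_{jl}+\tfrac12(\iota_kH)_{jl}.
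$$

The symmetric and antisymmetric parts vanish separately. For another section $k'$ of $K$ we have $0=(\mathcal L_kG)(k',\cdot)=-G([k,k'],\cdot)$, so $K$ is integrable. Together with $dH=0$ this proves (A1).

Let $F$ be the bosonic part of $Q\tilde\eta$. It depends only on $\chi$ and $p^\perp$. Moreover $\ell F=s$, because $\mathcal Q\lambda=s$. Since $\{Q,\tilde Q\}\chi=0$, the bosonic part of $\tilde Q\eta$ is $-F$. The $\tilde Q$ variation of (2.10) therefore gives

$$
\nabla_+(\ell\,\partial_-\chi)=-\nabla_Fs .\tag{2.15}
$$

On the other hand, (2.12) with $w\in K$ fixes $p-p^\perp$ as a function of $\chi$. For general $w$ it then expresses

$$
G(w,\nabla^{(+)}_-\partial_+\chi)=G(w,\nabla^{(-)}_+\partial_-\chi)
$$

as a function of $\chi$ and $p^\perp$. Pair (2.15) with $\ell w$ and subtract. The second derivatives cancel, and the term bilinear in $\partial_+\chi$ and $\partial_-\chi$ must vanish. This says that $\nabla=\nabla^{(-)}$ and proves (A2).

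Finally, the bosonic part of the $\tilde Q$ variation of (2.14), with $a=\partial_-\chi$, is

$$
f^*\omega(w,a)=G(a,\nabla^{(-)}_ws)-G(w,\nabla^{(+)}_as)=d\alpha(w,a).\tag{2.16}
$$

The two torsion terms cancel in the last step. This is (A3).

**Sufficiency.** Promote $\phi(y)$ and $\chi$ to off-shell $(1,1)$ superfields obeying $\phi|_{y=0}=f(\chi)$, with $\tilde Q\phi=I\psi_-$ and $\tilde Q\chi=\tilde\eta$. On the space of pairs $(\phi(y),\chi)$, with fixed behaviour at $y=\infty$, define the one-form

$$
\mathfrak a=\int_0^\infty dy\;g(I\partial_y\phi+\nabla v,\delta\phi)+\alpha(\delta\chi).\tag{2.17}
$$

The exterior derivative of the first term is the surface term $-f^*\omega$. Hence (A3) says that $\mathfrak a$ is closed, and locally $\mathfrak a=d\mathfrak h$. The action

$$
\int d^2x\;Q\tilde Q\,\mathcal O,\qquad \mathcal O=-\tfrac12\int dy\,g(\psi_+,I\psi_-)-\tfrac12(G+B)(\eta,\tilde\eta)-\mathfrak h\tag{2.18}
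$$

is invariant under both supercharges. By (A.4), $\tilde Q\mathcal O$ equals the sum of the bulk and boundary expressions (2.9), with $\lambda=\tilde\eta$ modulo $K$, up to a $Q$-exact term. Thus (2.18) is the action of section 2.3, restricted to the $Q$-multiplets in which (2.13) holds for some lift $\tilde\eta$ of $\lambda$.

It remains to see that this restriction does not change the solutions. For $k\in K$ and any lift $\tilde\eta$, equation (2.11) and the second equality in (2.16) give

$$
g(\psi_-,df\,k)=\langle\lambda,\nabla_ks\rangle=f^*\omega(k,\tilde\eta).
$$

So $\psi_-+I\,df\,\tilde\eta$ is orthogonal to $df(K)$. As $df(K)$ is Lagrangian, this means $I\psi_--df\,\tilde\eta\in df(K)$, and exactly one lift satisfies (2.13). Every solution therefore obeys the restriction.

Conversely, any variation can be made to respect the restriction by changing $\delta\psi_-$ near the boundary. Such a change does not enter the surface term, so no equation is lost. The two actions have the same solutions and the same symplectic form. The transformations have the form required by property 3, and the theorem follows.

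### 2.5 B-type

We now turn to the algebra (B).

**Theorem B.** *The supercharges $Q$ and $Q'$ are preserved if and only if $L_\partial$ is (2.8) and the following hold.*

- *(B1) $M$ has a complex structure $I_M$ for which $f$ is holomorphic and $G$ is Hermitian. Moreover $H=i(\partial-\bar\partial)\omega_G$, where $\omega_G=G(I_M\cdot,\cdot)$.*
- *(B2) $R$ is of type $(1,1)$, so that $V\otimes\mathbb C$ is a holomorphic orthogonal bundle.*
- *(B3) $s=\mathrm{Re}\,\mathcal E$ for a holomorphic section $\mathcal E$ of $V\otimes\mathbb C$ satisfying*

$$
\langle\mathcal E,\mathcal E\rangle=4(f^*W-c)\tag{2.19}
$$

*with $c$ constant, where $\langle\,,\rangle$ is extended complex bilinearly.*

The boundary potential is $U=\frac14|\mathcal E|^2$ up to a constant.

**Necessity.** Write $Q\chi=\eta$ and $Q'\chi=I_M\eta$. The relation $\{Q,Q'\}\chi=0$ gives $Q'\eta=-Q(I_M\eta)$, and hence

$$
Q'^2\chi^i=-(I_M^2\,\partial_+\chi)^i+\tfrac12N^i{}_{jl}\,\eta^j\eta^l ,
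$$

where $N$ is the Nijenhuis tensor of $I_M$. Thus $I_M$ is an integrable complex structure. Applying $Q'$ to $\phi=f(\chi)$ shows that $f$ is holomorphic.

Let $s'$ be the bosonic part of $Q'\lambda$, and put $\mathcal E=s+is'$. Every $Q_\theta$ is preserved, and by (2.3) the proposition applies to it. Therefore (2.8) must be unchanged, up to a constant, under

$$
\eta\to e^{\theta I_M}\eta,\qquad s\to s_\theta=\mathrm{Re}(e^{-i\theta}\mathcal E),\qquad u\to u_\theta .\tag{2.20}
$$

Let us compare the terms one by one.

- The kinetic term of $\eta$ is invariant exactly when $G$ is Hermitian and (A.3) has no part of type $(2,0)$ in $\eta$. In holomorphic coordinates the second condition is $H_{abc}=0$ and $H_{ab\bar c}=\partial_bG_{a\bar c}-\partial_aG_{b\bar c}$. This completes (B1).
- The quartic term is invariant exactly when (B2) holds.
- The Yukawa term is invariant exactly when $\nabla_{I_Mw}\mathcal E=i\nabla_w\mathcal E$, that is, when $\mathcal E$ is holomorphic.
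- The potential becomes
$$
\tfrac12|s_\theta|^2-f^*u_\theta=\tfrac14|\mathcal E|^2+\mathrm{Re}\Big[e^{-2i\theta}\big(\tfrac14\langle\mathcal E,\mathcal E\rangle-f^*W\big)\Big].
$$
It is independent of $\theta$ up to constants exactly when (2.19) holds.

**Sufficiency.** Each comparison above is an equivalence. So under (B1)–(B3) the Lagrangian has the form (2.8) for every $\theta$, and each $Q_\theta$ is a symmetry with $Q_\theta^2=\partial_+$. In holomorphic coordinates,

$$
Q_\theta\chi=e^{\theta I_M}\eta,\qquad Q_\theta\eta=e^{-\theta I_M}\partial_+\chi,\qquad \mathcal Q_\theta\lambda=s_\theta .
$$

These are linear in $\cos\theta$ and $\sin\theta$, which gives the algebra (B).

If $V$ has a parallel orthogonal complex structure, then $V\otimes\mathbb C=\mathcal F\oplus\mathcal F^*$. Writing $\mathcal E=\sqrt2(E,J)$, we recover $E\cdot J=W-c$. In general no such structure exists, and the rank of $V$ may be odd.

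### 2.6 Real masses

Let $\xi=I\nabla\mu$ be a holomorphic Killing vector that preserves $W$. The corresponding real mass is introduced by setting $h=u+\mu$ in (2.1). The Hessian of $\mu$ is $I$-invariant and $g(\nabla u_\theta,\nabla\mu)=0$, so (2.3) still holds with $\mu$ fixed. Theorem B is therefore unchanged, except that $U=\frac14|\mathcal E|^2-f^*\mu$.

For the A-type we now have $\tilde{\mathcal Q}\psi_+=-I(\partial_y\phi+\nabla h)+2\xi$. Thus $\{Q,\tilde Q\}=2Z$, where $Z$ is the isometry generated by $\xi$. We require $Z$ to act on $\chi$ by a vector field $\zeta$, which must satisfy $df\,\zeta=\xi$. The case $\xi=0$, $\zeta\ne0$ describes twisted masses for boundary fields.

We claim that Theorem A holds with (A3) replaced by

$$
\mathcal L_\zeta G=0,\qquad d\alpha+\iota_\zeta H=f^*\omega,\qquad \alpha(\zeta)=f^*\mu+\text{const},\tag{2.21}
$$

where now $\alpha=G(s-\zeta,\cdot)$.

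In the proof of necessity the only change is that $\tilde Q\eta$ has bosonic part $2\zeta-F$. Conditions (A1) and (A2) follow as before, while (2.16) becomes

$$
f^*\omega(w,a)=G(a,\nabla^{(-)}_ws)-G\big(w,\nabla^{(+)}_a(s-2\zeta)\big)=(d\alpha+\iota_\zeta H+\mathcal L_\zeta G)(w,a).\tag{2.22}
$$

Its symmetric and antisymmetric parts give the first two conditions.

For the third, note that the $Q$ variation of (2.13) gives $I(p+\nabla h)=df\,F$. Using (2.22) with $a=F$, equation (2.12) reads

$$
G(w,\nabla^{(-)}_+\partial_-\chi)=f^*\omega(w,F)-G(s,\nabla^{(-)}_ws)=-G\big(w,\nabla^{(+)}_F(s-2\zeta)\big).
$$

By the modified (2.15), this also equals $G(w,\nabla^{(-)}_{2\zeta-F}s)$. Since $F=s$ modulo $K$, the torsion drops out of $\nabla_Fs$, and we obtain $\nabla^{(-)}_\zeta s=\nabla^{(+)}_F\zeta$. This says that $[\zeta,s]=0$ modulo $K$, so $\mathcal L_\zeta\alpha=0$. As $\iota_\zeta d\alpha=\iota_\zeta f^*\omega=-f^*d\mu$, the third condition follows.

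For sufficiency, use superfields with $\{Q,\tilde Q\}=2Z$ and choose $B$ to be $\zeta$-invariant. In (2.18) take $d\mathfrak h=\mathfrak a-\iota_\zeta B$. This form is closed by the second condition, and $Z\mathfrak h$ is constant by the third. Hence the action is invariant.

The identity (A.4) acquires the extra term $-(G+B)(\zeta,\tilde\eta)$, and similarly in the bulk. So $\tilde Q\mathcal O$ again reproduces (2.9), and the rest of the argument is unchanged. An invariant $B$ exists locally wherever $\zeta$ is transverse to the leaves, and wherever it is identically tangent to them. These points are dense, so the equations are invariant everywhere by continuity.

## 3 Applications

We set the real masses and $\zeta$ to zero in this section.

### 3.1 No boundary scalars

Suppose that $G=0$, so that $f$ is an immersion. For the A-type, Theorem A says that $M$ is Lagrangian, $V=0$, $H=0$ and $U=-f^*u$. Every Lagrangian is allowed, but boundary fermions are impossible without boundary scalars. For the B-type, $M$ is holomorphic and $H=0$. If also $V=0$, then $W$ is constant on $M$.

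In particular, when $L_\partial=0$ the branes of [1] are the only solutions. This settles the uniqueness question raised there.

Pure Maxwell theory is dual to the model whose target is the cylinder with coordinate $\sigma+i\rho$, where $\rho$ is the dual photon. In this description, every curve on the cylinder is an A-brane. The only closed embedded B-branes are a point and the whole cylinder, which are the two examples given in [1].

### 3.2 Motion of A-branes

By (A1), no choice of boundary matter removes the Lagrangian condition. At fixed boundary scalars the bulk field always lies on a Lagrangian brane. We now ask which families of branes can occur.

Suppose that the leaves are the compact connected fibres of a fibration $\pi:M\to\mathcal B$. Let $w$ be a lift of a vector field on $\mathcal B$. Its flow preserves $K$ and $\alpha|_K=0$, so (A3) gives

$$
(\iota_wf^*\omega)|_K=-d\big(\alpha(w)\big)|_K .\tag{3.1}
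$$

Thus the brane moves by a Hamiltonian isotopy, with Hamiltonian $-\alpha(w)$. For example, the circles $\sigma=\text{const}$ of Maxwell theory sweep out area, so their position cannot be promoted to a boundary scalar.

Conversely, take a Lagrangian family for which the left side of (3.1) is exact on every fibre. Solving (3.1) with zero mean on the fibres defines a one-form $\alpha_0$ that vanishes on $K$. The closed form $f^*\omega-d\alpha_0$ is annihilated by $K$, so it equals $\pi^*\beta$ for a closed two-form $\beta$.

Any other solution of (3.1) that vanishes on $K$ differs from $\alpha_0$ by a pullback from $\mathcal B$. Hence the family defines an A-type boundary condition *if and only if* $[\beta]=0$ in $H^2(\mathcal B,\mathbb R)$. The form $\beta$ is closely related to Weinstein's Berry curvature for moving Lagrangians [14].

### 3.3 The number of fermions on a B-type boundary

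Suppose that a B-type boundary condition has a supersymmetric vacuum. This is a point $\chi_0$ with $\mathcal E(\chi_0)=0$ such that $x_0=f(\chi_0)$ is a critical point of $W$. Let $j$ be the complex rank of $df$ at $\chi_0$, which counts the bulk chiral fields that can fluctuate at the boundary. We claim that

$$
\operatorname{rank}V\ \ge\ 2j-n-\dim_{x_0}\mathrm{Crit}\,W ,\tag{3.2}
$$

however many boundary scalars there are.

Choose a $j$-dimensional complex slice through $\chi_0$ on which $f$ is an embedding. Take coordinates $(z,t)$ on $X$ in which its image is $t=0$. In a holomorphic orthonormal frame, (2.19) gives

$$
W-c=\tfrac14\sum_{a=1}^{\operatorname{rank}V}\mathcal E_a(z)^2+\sum_{b=1}^{n-j}t_b\,P_b(z,t)
$$

with $P_b$ holomorphic. Since $dW(x_0)=0$ and $\mathcal E(\chi_0)=0$, all $P_b$ vanish at $x_0$.

Every common zero of the $\operatorname{rank}V+2(n-j)$ functions $\mathcal E_a,t_b,P_b$ is a critical point of $W$. Their zero set contains $x_0$ and has dimension at least $2j-n-\operatorname{rank}V$ there. This proves (3.2).

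The bound is attained for $W=\sum_i\phi_i^{2N}$ and every $j\ge n/2$. Impose $\phi_{2a}=\varepsilon\phi_{2a-1}$ for $a\le n-j$, where $\varepsilon^{2N}=-1$, and take $\mathcal E_i=2\phi_i^N$ for the remaining $2j-n$ fields. For odd $n$ this rank is odd, so complex Fermi multiplets cannot attain the bound.

For the XYZ model $W=\phi_1\phi_2\phi_3$, the critical locus has dimension one. The brane $\phi_3=0$ considered in [1] saturates (3.2) with $V=0$. A boundary at which all three fields fluctuate needs at least two real fermions. Two suffice, with $\mathcal E=\big(\phi_1+\phi_2\phi_3,\ i(\phi_1-\phi_2\phi_3)\big)$.

## 4 Conclusion and Discussion

We have found necessary and sufficient conditions for a boundary action of the form (2.6), (2.7) to be half-BPS. Each type has one condition that ties it to the bulk. For the A-type it is $d\alpha=f^*\omega$, and for the B-type it is $\langle\mathcal E,\mathcal E\rangle=4(f^*W-c)$.

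Our class excludes further couplings of the momenta $p$ and $\psi_-$. For instance, one can let $G$ vary along the leaves in (2.18). The boundary value of $\phi$ is then shifted by a fermion bilinear, which corresponds to a term $p\,\eta\lambda$ outside (2.7). By power counting at the free point, all couplings of the momenta other than those already described by $f$ and $r$ are irrelevant.

We have not treated gauge fields in the action, singular field configurations, or kinetic forms whose rank jumps. The analysis is also classical, and anomalies may restrict the chiral fermions of a B-type boundary further. Extending the classification to vector multiplets would allow a systematic comparison of boundary conditions in SQED and the XYZ model.

## Appendix A: Conventions

We write $H_{ijl}=\partial_iB_{jl}+\text{cyclic}$ and $\Gamma_{i,jl}=\frac12(\partial_jG_{il}+\partial_lG_{ij}-\partial_iG_{jl})$, and define

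$$
G(w,\nabla^{(\pm)}_ab)=G_{il}\,w^ia^j\partial_jb^l+\big(\Gamma_{i,jl}\pm\tfrac12H_{ijl}\big)w^ia^jb^l .\tag{A.1}
$$

No inverse of $G$ is needed. Under (A1) these expressions define connections on $TM/K$.

Let $Q\chi=\eta$ and $Q\eta=\partial_+\chi$. For a connection $d+A$ put $\mathcal Q=Q+A_i\eta^i$ and $R(\eta,\eta)=[\nabla_i,\nabla_j]\eta^i\eta^j$. When $Q^2=\partial_+$,

$$
\mathcal Q^2=\nabla_++\tfrac12R(\eta,\eta).\tag{A.2}
$$

Up to a total derivative, $Q\big[\frac12(G+B)(\eta,\partial_-\chi)\big]$ is the sum of $\frac12(G+B)(\partial_+\chi,\partial_-\chi)$ and

$$
-\tfrac12G(\eta,\nabla^{(+)}_-\eta)=-\tfrac12G_{ij}\eta^i\partial_-\eta^j+\big(\tfrac12\partial_lG_{ij}+\tfrac14H_{lij}\big)\eta^l\eta^i\partial_-\chi^j .\tag{A.3}
$$

For a $(1,1)$ multiplet we have $\tilde Q\eta=-Q\tilde\eta$ and $\tilde Q\tilde\eta=\partial_-\chi$. Direct expansion gives

$$
\tilde Q\big[-\tfrac12(G+B)(\eta,\tilde\eta)\big]=\tfrac12(G+B)(\eta,\partial_-\chi)+\tfrac12G(\tilde\eta,\mathcal Q\tilde\eta)+\tfrac14Q\big[B(\tilde\eta,\tilde\eta)\big],\tag{A.4}
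$$

where $\mathcal Q$ is formed with $\nabla^{(-)}$.

## Appendix B: Independent variables and kinetic terms

Throughout the paper, a solution is a local solution in the sense of formal power series. Split $\chi=(\chi',\chi'')$ and $\eta=(\eta',\eta'')$ so that $G$ and $\kappa$ are nondegenerate on double-primed blocks of maximal size. The boundary equations can be solved in the following order.

1. Varying $\lambda$ gives $\partial_+\lambda$.
2. Varying $\eta$ along $\ker\kappa$ gives $\psi_--\psi_-^\perp$, because $r$ is injective there.
3. The remaining variations of $\eta$ give $\partial_-\eta''$.
4. Varying $\chi$ along $K$ gives $p-p^\perp$, because $df$ is injective there.
5. The remaining variations of $\chi$ give $\partial_+\partial_-\chi''$.

After substitution, each differential equation expresses one derivative through primed fields and variables of lower order. There is one equation for each unknown, so there are no integrability conditions. The bulk equations then fix the higher $y$-derivatives. Hence all other variables and derivatives can be prescribed freely at a point. The same equations can instead be solved for $\partial_0\lambda$, $\partial_0\eta''$ and $\partial_0^2\chi''$.

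**Lemma.** *Let $\nu$ be the independent fermions of one chirality, and let $\kappa_\nu$ be their kinetic form in $L_\partial$. Suppose that a preserved supercharge sends $\chi$ to $e\nu$ and $\nu$ to $e^{-1}\partial_\pm\chi$, up to terms quadratic in fermions. Then $\kappa_\nu(b,b')=G(eb,eb')$.*

To prove this, linearize about a bosonic solution, with bosonic fluctuations $\delta\chi=a$ and fermionic fluctuations $\delta\nu=b$. The boundary part of the symplectic density pairs two bosonic fluctuations by $G(a_1,\partial_0a_2)-G(a_2,\partial_0a_1)$, plus terms without derivatives. It pairs fermionic fluctuations by their kinetic form.

The variation of the bulk part is a surface term with no derivatives of the fluctuations. So, up to an overall sign, the terms of the total variation that contain both $b$ and $\partial_0a$ are

$$
G(eb,\partial_0a)-\kappa_\nu(b,e^{-1}\partial_0a).
$$

The data $b$ and $\partial_0a$ are arbitrary functions on a time slice. The variation can therefore be a total $x^1$-derivative only if this expression vanishes, which proves the lemma.
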